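# Doubling the Detuning Order of Twinned Dynamical Decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twinned dynamical decoupling sequences of $2n$ pulses cancel a common pulse-area error exactly on resonance and leave a detuning error of order $n$ or $n+1$. Universally robust sequences of the same length stop at the same orders. We show that this order can be essentially doubled. For every odd $n\ge3$ and sufficiently small duty cycle, small palindromic changes of the phases, delays and areas raise it to at least $2n-1$, with the pulse number, total duration and total area unchanged. With identical $\pi$ pulses we obtain at least $(3n-1)/2$. For equal delays and any duty cycle, we also give closed-form phases that minimize the worst-case error over an elliptical error region among all choices of the $2n$ phases. For odd $n$ and a narrow detuning band, they lower this error by a factor approaching $2^{n-1}$. Both families keep the exact cancellation on resonance.

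---

Dynamical decoupling (DD) protects a qubit by inverting it repeatedly, so that its slow coupling to the environment averages out [1,2]. Each inversion is imperfect, mainly because of errors in the pulse area and the detuning. These errors add coherently, and a practical sequence has to cancel them with few pulses.

The usual remedy is to choose the phases of identical, equally spaced pulses, as in the XY and Knill sequences [3]. The universally robust (UR) sequences of Genov *et al.* [4] reach order $n$ in the propagator error with $2n$ pulses. D'Alessandro, Singkanipa and Lidar [5] proved this scaling and showed that no choice of phases improves it for arbitrary pulse errors. Nedev and Vitanov [6] introduced the twinned sequences T$2n$, which give exactly the identity on resonance for any pulse area. Their detuning error is of order $n$ for odd $n$ and $n+1$ for even $n$. The UR error law likewise gives detuning order $n$ or $n+1$ for ordinary pulses.

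Other controls have been used for related purposes. Unequal delays suppress the coupling to a bath to high order with ideal pulses [7,8], and they are compatible with low-order pulse-error cancellation [9]. Numerical optimization has produced robust DD phases [10] and variable-area composite gates [11]. To our knowledge, none of these approaches gives a DD family whose detuning order grows faster than half the pulse number.

In this work, we construct such a family by trimming the delays and areas of T$2n$ together with its phases. We then return to identical, equally spaced pulses and find the phases with the smallest worst-case error over a finite error region. The results are stated here and proved in the Supplemental Material. All of them are analytic, and we report no experiments or simulations.

The qubit Hamiltonian is $H=\frac12[\Delta\sigma_z+\Omega(t)(\sigma_x\cos\phi-\sigma_y\sin\phi)]$, with a static detuning $\Delta$. A *cell* is a pulse of area $A_k$ and phase $\phi_k$ with a delay $\tau_k/2$ on each side. Its propagator is

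$$
U_k=\begin{pmatrix}a_k&b_ke^{i\phi_k}\\-b_k^*e^{-i\phi_k}&a_k^*\end{pmatrix}.\tag{1}
$$

A block of $n$ cells produces $U^{(n)}=U_n\cdots U_1$. As in Ref. [6], it is followed by its twin, in which all phases are shifted by $\pi$. The total propagator is $(\sigma_zU^{(n)})^2$, and by the Cayley–Hamilton theorem its Frobenius distance from the identity is

$$
\epsilon=2\sqrt2\,\bigl|\operatorname{Im}U^{(n)}_{11}\bigr|.\tag{2}
$$

Our blocks are palindromes: cells $k$ and $n+1-k$ are equal. On resonance, a phase shift of $\pi$ inverts each pulse, so the twin inverts the block. Hence $\epsilon=0$ at $\Delta=0$ for any common relative area error, even if the cells differ from one another.

For the first construction, let $n=2K+1\ge3$. All pulses have the same nonnegative, time-symmetric envelope of duration $t_p$, and their amplitudes set their areas. Let $\Theta(t)$ be the running area of a $\pi$ pulse and $\tau$ the mean delay. We measure the duty cycle by

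$$
\eta=\frac1\tau\int_0^{t_p}\sin\Theta(t)\,dt ,
$$

which equals $2t_p/(\pi\tau)$ for rectangular pulses. With $\vartheta_k=\pi(k-K-1)/n$, the *trimmed* block is

$$
\begin{aligned}
\phi_{k+1}-\phi_k&=-(\theta_k+\theta_{k+1}),\qquad
\theta_k=\vartheta_k+2\sum_{m=1}^{K}g_m\eta^{2m}\sin2m\vartheta_k,\\
\tau_k&=\tau\Big[1+2\sum_{K/2<m\le K}h_m\eta^{2m}\cos2m\vartheta_k\Big],\\
A_k&=\pi-4\sum_{K/2<m\le K}f_m\eta^{2m+1}\cos2m\vartheta_k .
\end{aligned}\tag{3}
$$

It is a palindrome, and it gives T$2n$ when all coefficients vanish. The cosines sum to zero over $k$, so the total duration and area are those of T$2n$. We write $d=1$ if only the phases and delays are trimmed ($f_m=0$), and $d=2$ if the areas are trimmed too.

Our main result is the following. *For every odd $n\ge3$, every such envelope and $d=1,2$, there are positive constants $\eta_n,\Gamma_n$ and real coefficients $f_m,g_m,h_m$, analytic in $\eta$ near zero, such that*

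$$
\epsilon\le\Gamma_n\,\eta^n\,|\Delta\tau|^{\nu},\qquad
\nu=n+2d\Big\lceil\frac{n-1}{4}\Big\rceil,\tag{4}
$$

*for $0<\eta<\eta_n$ and $|\Delta\tau|\le1$.*

Thus $\nu\ge(3n-1)/2$ with identical $\pi$ pulses, and $\nu\ge2n-1$ with trimmed areas. All lower powers of $\Delta$ vanish exactly at finite pulse duration. For comparison, the leading error of T$2n$ is $2\sqrt2\,\eta^n|\Delta\tau/2|^n$. Table I lists the orders.

| Pulses | T$2n$ [6] | Trimmed, $d=1$ | Trimmed, $d=2$ |
|:-:|:-:|:-:|:-:|
| 6 | 3 | 5 | 7 |
| 10 | 5 | 7 | 9 |
| 14 | 7 | 11 | 15 |
| 18 | 9 | 13 | 17 |
| 22 | 11 | 17 | 23 |

*Table I. Order of $\epsilon$ in the detuning for T$2n$, and the orders guaranteed by Eq. (4).*

The sequences T$2n$ with even $n\ge4$ are surpassed as well, by the $d=2$ sequence with two pulses fewer. For example, T16 has order 9, whereas 14 trimmed pulses reach order 15.

The construction works because a cyclic symmetry forces the T$2n$ error and the effects of all the trims to first appear at the same order, $\eta^n$. At this order, no product of two delay or area trims survives, since both are restricted to $m>K/2$. The cancellation conditions then become a linear system, which is nonsingular for every $n$.

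The shortest case can be solved at any duty cycle. Take rectangular $\pi$ pulses with the T6 phases $(0,\frac13,0,1,\frac43,1)\pi$, any $\tau_2\ge0$, and $\tau_3=\tau_1$ given by

$$
\Big(\tau_1+\frac{t_p}2\Big)^2=\Big(\tau_2+\frac{t_p}2\Big)^2+\frac{8t_p^2}{\pi^2}.\tag{5}
$$

Then $\epsilon=O(\Delta^5)$. Retiming alone therefore gives six pulses the order of T10.

As in Ref. [6], the high detuning order refers to the nominal areas. If a small common relative area error $\xi$ is also present, the sequences of Eq. (4) obey

$$
\epsilon\le\Gamma_n'\,(\eta+|\xi|)^n\,|\Delta\tau|,\tag{6}
$$

with another constant $\Gamma'_n$. They thus remain accurate to $n$th order in the combined single-pulse error.

We now turn to identical cells, with $a_k=a=C-iY$, arbitrary pulse shape and duty cycle, and any $n\ge2$. Near the operating point, $C$ measures the area error and $Y$ the detuning. For $\lambda>0$, consider the palindromic phases

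$$
\phi_{k+1}-\phi_k=2\arctan\Big(\lambda\cot\frac{k\pi}{n}\Big),\qquad k=1,\dots,n-1.\tag{7}
$$

Let $\beta=(1-\lambda)/(1+\lambda)$, and let $D_n$ be the rescaled Chebyshev (Dickson) polynomial defined by $D_n(w+\beta/w)=w^n+\beta^n/w^n$. For pulse errors of any size,

$$
\operatorname{Im}U^{(n)}_{11}=\frac{\operatorname{Im}D_n(a+\beta a^*)}{1-\beta^n}.\tag{8}
$$

Two special cases connect this formula with earlier work. At $\lambda=1$ the sequence is T$2n$, and Eq. (8) becomes $\operatorname{Im}a^n$, which has the form of the UR law [4,5]. For odd $n$ and $\lambda>1$, the increments (7) are, up to a sign and a shift by $\pi$, those of the fixed-point search algorithm of Yoder, Low and Chuang [12]. On the line $C=0$, Eq. (8) then reduces to their Chebyshev identity [12,13]. The extension to complex $a$ and all $n$ lets us treat both errors at once and leads to our second result.

*Let $0<C_0,Y_0<1$. Among all sequences of $2n$ identical cells with arbitrary phases, twinned or not, the largest Frobenius distance from $I$ on the region $C^2/C_0^2+Y^2/Y_0^2\le1$ is minimized by the twinned sequence (7) with $\lambda=\sqrt{(1-C_0^2)/(1-Y_0^2)}$. The minimum is*

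$$
\epsilon_{\max}=2\sqrt2\;\frac{(C_0+\lambda Y_0)^n-(C_0-\lambda Y_0)^n}{(1+\lambda)^n-(1-\lambda)^n}.\tag{9}
$$

On a disk, $\lambda=1$, and this proves that T$2n$ is optimal. On elongated regions the gain is exponential in $n$. For odd $n$ and $\kappa=C_0/Y_0\le1$, the worst error of T$2n$ is $2\sqrt2\,Y_0^n$. For small regions, the ratio of Eq. (9) to this value tends to $[(1+\kappa)^n+(1-\kappa)^n]/2^n$. A narrow detuning band at the nominal area has $C=O(Y^2)$ and corresponds to $\kappa\to0$, where the ratio is $2^{1-n}$.

As an example, take ten pulses with $C_0=0.1$ and $Y_0=0.4$. The two independent phase increments change from $108^\circ$ and $36^\circ$ to $112.4^\circ$ and $38.9^\circ$. The worst error falls from $2.9\times10^{-2}$ to $3.4\times10^{-3}$, which lowers the infidelity, approximately $\epsilon^2/3$, about seventyfold.

These results concern errors that are constant during a sequence, and they do not establish better filtering of time-dependent noise. We have not estimated $\eta_n$ or $\Gamma_n$, and we do not claim that the order (4) is maximal. The finest trims scale as $\eta^{n-1}$ or $\eta^n$, so hardware resolution will limit the useful length of the trimmed sequences. Equations (5) and (7) are explicit and need no small duty cycle.

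In conclusion, the detuning order of a DD sequence is not limited to about half its pulse number, even when area errors must cancel exactly on resonance. Small changes of the delays and phases raise it to about three quarters of the pulse number, and trimming the areas as well raises it to about the pulse number itself. When the cells must stay identical, a one-parameter deformation of the T$2n$ phases gives the exact minimax sequence for the elliptical regions considered here.

---

# Supplemental Material

## I. Derivation of the leading error of the trimmed sequences

*Single pulse.* Consider a pulse of zero phase and area $A=\pi-2c$, without delays. Its Hamiltonian is real, symmetric and even about the pulse center, so its propagator is a symmetric matrix. Hence $b=-i\sqrt{1-|a|^2}$ near $c=\Delta=0$. Conjugation by $\sigma_x$ reverses $\Delta$, which gives $a(-\Delta)=a(\Delta)^*$. First-order perturbation theory gives $a\simeq c-\frac i2\Delta\int\sin\Theta\,dt$.

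With $z=-i\Delta\tau/2$, we can therefore write

$$
a=\mathcal A(c,\eta z),\qquad a^*=\mathcal A(c,-\eta z),\qquad
\mathcal A(c,s)=c+s+O(|c|^2+|s|^2),
$$

where the entire function $\mathcal A$ depends only on the envelope shape. The two half-delays multiply $a$ by $e^{z\tau_k/\tau}$ and leave $b$ unchanged.

*Block.* Let $Z(\phi)=e^{i\phi\sigma_z/2}$. A phase $\phi_k$ conjugates the cell propagator by $Z(\phi_k)$, so the factor between cells $k$ and $k+1$ is $Z(\phi_k-\phi_{k+1})=Z(\theta_{k+1})Z(\theta_k)$. We attach a factor $Z(\theta_k)$ to each side of cell $k$. The remaining outer factors do not change $U^{(n)}_{11}$, because $\phi_n=\phi_1$ and $\theta_n=-\theta_1$. Thus

$$
2i\operatorname{Im}U^{(n)}_{11}=\operatorname{tr}(\sigma_zM_n\cdots M_1),\qquad
M_k=\begin{pmatrix}v_k&-i\sqrt{1-v_k\tilde v_k}\\-i\sqrt{1-v_k\tilde v_k}&\tilde v_k\end{pmatrix},\tag{S1}
$$

with $v_k=a_ke^{i\theta_k}$ and $\tilde v_k=v_k^*$.

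Let $f(x)=\sum f_mx^m$, with the range of $m$ in Eq. (3), and define $g(x)$ and $h(x)$ in the same way. The function

$$
V(x,y,\eta,z)=\frac{\mathcal A\big(\eta[f(x)+f(y)],\eta z\big)}{\eta}\;
e^{\,g(x)-g(y)+z[1+h(x)+h(y)]}
$$

is analytic also at $\eta=0$. For independent complex variables $p$ and $q$, put $p_k=pe^{i\vartheta_k}$, $q_k=qe^{-i\vartheta_k}$ and

$$
v_k=p_kV(p_k^2,q_k^2,\eta,z),\qquad \tilde v_k=q_kV(q_k^2,p_k^2,\eta,-z).\tag{S2}
$$

Denote the resulting trace (S1) by $\Psi(p,q,\eta,z)$. It is jointly analytic when $p,q,\eta$ are small and $z$ and the coefficients lie in a bounded set. The physical block (3) corresponds to $p=q=\eta$.

*Selection rule.* The substitution $(p,q)\to(e^{i\pi/n}p,e^{-i\pi/n}q)$ sends $M_k$ to $M_{k+1}$. Since $p_{k+n}=-p_k$ and $q_{k+n}=-q_k$, we have $M_{k+n}=-\sigma_zM_k\sigma_z$. By cyclicity of the trace, the substitution changes the sign of $\Psi$. Therefore $p^rq^s$ occurs in $\Psi$ only if $r-s$ is an odd multiple of $n$. In particular $r+s\ge n$, with equality only for $p^n$ and $q^n$.

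There is a second symmetry. Conjugation by $\sigma_x$ exchanges $v_k$ with $\tilde v_k$ and reverses $\sigma_z$. Transposition reverses the order of the cells, and $\vartheta_{n+1-k}=-\vartheta_k$. Together these give $\Psi(p,q,\eta,z)=-\Psi(q,p,\eta,-z)$.

It follows that

$$
W(\eta,z)=\eta^{-n}\Psi(\eta,\eta,\eta,z)
$$

is odd in $z$ and analytic at $\eta=0$, with

$$
W(0,z)=P(z)-P(-z),\tag{S3}
$$

where $P(z)$ is the coefficient of $p^n$ in $\Psi(p,0,0,z)$.

*Leading term.* At $q=\eta=0$ we have $\tilde v_k=0$ and $v_k=\sum_mX_mp_k^{2m+1}$, where

$$
\sum_mX_mx^m=[z+f(x)]\,e^{g(x)+z+zh(x)}
=u\,e^{g(x)}\Big[1+\frac{f(x)}z+zh(x)\Big]+O(x^{K+1}),\tag{S4}
$$

and $u=ze^z=X_0$. The last step holds because $f$ and $h$ contain only powers above $K/2$.

The trace is now a polynomial in the $v_k$ with integer coefficients. Hence $P$ is a polynomial in $X_0,\dots,X_K$, whose monomials $X_{m_1}\cdots X_{m_l}$ satisfy

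$$
l=n-2m,\qquad m=m_1+\dots+m_l\le K.\tag{S5}
$$

Its coefficients are real, since conjugating the factors $e^{i\vartheta_k}$ only reverses the order of the cells.

We need the coefficient of $X_0^{n-1-2m}X_m$, so we differentiate at the point $v_k=X_0p_k$. The cyclic symmetry gives

$$
\frac{\partial\Psi}{\partial v_k}=(-1)^{k-1}(M_{k+n-1}\cdots M_{k+1})_{11}.
$$

This matrix element is a continuant. It is the sum of all terms obtained from $v_{k+1}\cdots v_{k+n-1}$ by deleting $j$ disjoint adjacent pairs, each term having the sign $(-1)^j$. The $L=n-1-2j$ surviving indices are $k+r+2e_r$, with $r=1,\dots,L$ and $0\le e_1\le\dots\le e_L\le j$. The sum over the $e_r$ is a Gaussian binomial coefficient in $\omega=e^{2\pi i/n}$, so the terms with a given $j$ add up to

$$
(-1)^jv_k^L\,e^{i\pi L(L+1)/(2n)}\binom{L+j}{j}_{\!\omega}=(-1)^KB_j\,v_k^L,\qquad
B_j=\prod_{r=1}^j\frac{\sin[(j+r)\pi/n]}{\sin(r\pi/n)} .
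$$

Here we used $\binom{L+j}{j}_\omega=e^{i\pi Lj/n}B_j$. Note that $B_0=1$ and that $B_j>0$ for $j\le K$. Since $(-1)^{k-1+K}=e^{-in\vartheta_k}$,

$$
\frac{\partial\Psi}{\partial v_k}=\sum_{j=0}^KB_j\,(X_0p)^{n-1-2j}e^{-i(2j+1)\vartheta_k}.
$$

Multiplying by $p_k^{2m+1}$, summing over $k$ and extracting $p^n$, we find at this point

$$
\frac{\partial P}{\partial X_m}=nB_mX_0^{\,n-1-2m}.\tag{S6}
$$

The case $m=0$ shows that $X_0^n$ has coefficient 1.

By Eq. (S4), $X_m$ is a constant multiple of $u$ for $m\le K/2$, and a combination of $u/z$, $u$ and $zu$ for $K/2<m\le K$. By Eq. (S5), each monomial contains at most one factor of the second kind. Consequently,

$$
P(z)=u^n+\sum_{m=1}^K\Big(\frac{F_m}{z}+G_m+H_mz\Big)u^{\,n-2m}.\tag{S7}
$$

Here $F_m=H_m=0$ for $m\le K/2$, and all $F_m$ vanish if $d=1$. Equations (S4)–(S6) show that

$$
(F_m,G_m,H_m)=nB_m\,(f_m,g_m,h_m)+\text{real polynomials in coefficients of index below }m .\tag{S8}
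$$

This triangular map is a bijection with nonzero Jacobian. We may therefore treat the $J=K+d\lceil K/2\rceil$ allowed coefficients $F_m,G_m,H_m$ as free real parameters.

## II. Proof of the detuning order

We require that the coefficients of $z,z^3,\dots,z^{2J-1}$ in $P(z)$ vanish. By Eq. (S7), these are $J$ linear equations in $J$ unknowns. The unknowns multiply the functions $z^je^{lz}$, where $l=1,3,\dots,2K-1$ and

- $j=l$ occurs for every $l$;
- $j=l+1$ occurs for $l\le K$;
- $j=l-1$ occurs for $l\le K$ if $d=2$.

The $r$th derivative of $z^je^{lz}$ at $z=0$ equals the $j$th derivative of $t^r$ at $t=l$. The system is thus singular only if some nonzero real odd polynomial $R(t)$, of degree at most $2J-1$, satisfies

$$
R^{(j)}(l)=0\quad\text{for all the pairs }(l,j)\text{ above}.\tag{S9}
$$

This is a Birkhoff interpolation problem. We exclude such an $R$ by counting zeros with Rolle's theorem, in the manner of Ref. [14].

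Let $E_i=R^{(2i)}$, which is odd. Put $d_l=d$ for $l\le K$ and $d_l=0$ otherwise. Suppose that $E_K$ is not identically zero. We claim that, for $0\le i\le K$, the polynomial $E_i$ has at least $N_i=d_1+d_3+\dots+d_{2i-1}$ zeros in $(0,2i)$, counted with multiplicity. For $i=0$ there is nothing to prove.

Assume the claim for some $i<K$, and let $l=2i+1$. Let $t_*$ be the largest of the $N_i$ zeros, with $t_*=0$ if $N_i=0$. Since also $E_i(0)=0$, the derivative $E_i'$ has at least $N_i$ zeros in $(0,t_*]$. Conditions (S9) supply $1+d_l$ further zeros in $(t_*,l]$:

- If $d_l=0$, then $E_i'(l)=0$.
- If $d_l=1$, this zero is at least double.
- If $d_l=2$, it is at least double, and $E_i(l)=0$ gives another zero of $E_i'$ in $(t_*,l)$.

Hence $E_{i+1}=E_i''$ has at least $N_i+d_l$ zeros in $(0,l]$, which proves the claim.

Thus $E_K$ has at least $J-K$ positive zeros and, being odd, at least $2(J-K)+1$ real zeros. Its degree is at most $2(J-K)-1$, a contradiction. So $E_K\equiv0$. Finally, if $E_{i+1}\equiv0$, then $E_i$ is a multiple of $t$, and $E_i'(2i+1)=0$ forces $E_i\equiv0$. Descending to $i=0$ gives $R\equiv0$, so the linear system is nonsingular.

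We now pass to finite $\eta$ by continuation from a nondegenerate solution, a device used for composite pulses in Ref. [15]. For real parameters, $W(\eta,z)$ is odd in $z$ and imaginary for imaginary $z$, so its Taylor coefficients are real. By Eqs. (S3), (S7) and (S8), its first $J$ odd coefficients have a common zero at $\eta=0$, where their Jacobian with respect to the $J$ trimming coefficients is invertible. The implicit function theorem gives real analytic functions $f_m(\eta),g_m(\eta),h_m(\eta)$ for which these $J$ Taylor coefficients vanish for all small $\eta$. The delays and areas in Eq. (3) are positive when $\eta$ is small enough.

Along this solution, $W$ is uniformly bounded on $|z|\le1$ and has a zero of order at least $2J+1=\nu$ at $z=0$. The Schwarz lemma gives $|W|\le\text{const}\,|z|^\nu$. Since $\epsilon=\sqrt2\,\eta^n|W|$, this proves Eq. (4).

To obtain Eq. (6), note that a relative area error $\xi$ replaces $c$ by $(1+\xi)c-\pi\xi/2$ in every pulse. Put $\rho=\eta+|\xi|$ and use $\rho$ instead of $\eta$ as the scale in Eq. (S2), so that the block corresponds to $p=q=\rho$. The function $V$ then depends analytically on $\xi$ and on the bounded parameters $\xi/\rho$ and $\eta/\rho$. Both symmetries of $\Psi$ used only the form (S2), so they still hold. Therefore $\Psi$ is odd in $z$ and uniformly $O(\rho^n)$ on $|z|\le1$, and the Schwarz lemma gives Eq. (6).

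## III. Explicit sequences of six and ten pulses

For $n=3$, Eq. (S7) reads

$$
P=z^3e^{3z}+3(f_1+g_1z+h_1z^2)e^z .
$$

The solution at $\eta=0$ is $(f_1,g_1,h_1)=(0,0,-\frac13)$ for $d=1$ and $(-65,65,-22)$ for $d=2$.

For $n=5$ and $d=1$, we have $B_1=2\cos(\pi/5)$, $B_2=1$ and

$$
P=u^5+5B_1g_1u^3+5\big(g_2+\tfrac12g_1^2+h_2z\big)u .
$$

The solution at $\eta=0$ is $g_1=-3/(65B_1)$, $g_2=-g_1^2/2$ and $h_2=3/65$. These values are the starting points of the analytic solutions of Sec. II. Exact cancellation at finite $\eta$ requires their $\eta$-dependent corrections.

We next prove Eq. (5), without assuming that $\eta$ is small. For identical pulses with phases $(0,\pi/3,0)$ and $\tau_3=\tau_1$, direct multiplication gives

$$
U^{(3)}_{11}=a_1^2a_2-|b|^2(a_1+a_2^*).
$$

For a rectangular $\pi$ pulse, put $\delta=\Delta/\Omega$ and $w=\sqrt{1+\delta^2}$. Then

$$
a_k=\Big[\cos\frac{\pi w}2-\frac{i\delta}{w}\sin\frac{\pi w}2\Big]e^{-i\Delta\tau_k/2}
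=-i\delta\,\varrho\,e^{i\chi-i\Delta\ell_k/2},\qquad \ell_k=\tau_k+\frac{t_p}2 ,
$$

where $\varrho=1+O(\Delta^2)$ and $\chi=O(\Delta^3)$ are real and independent of $k$. Therefore

$$
\operatorname{Im}U^{(3)}_{11}=\delta^3\Big[1-\frac{\Omega^2}{8}\big(\ell_1^2-\ell_2^2\big)\Big]+O(\Delta^5).
$$

With $\Omega=\pi/t_p$, the bracket vanishes under Eq. (5). For small $\eta$ this gives $\tau_1-\tau_2\simeq\eta^2\tau$, in agreement with $h_1=-\frac13$.

## IV. Derivation of the exact error for identical cells

Let $\psi_k=U_k\psi_{k-1}$ have components $(x_k,y_k)$. Equation (1) and $|a|^2+|b|^2=1$ give $be^{i\phi_k}y_k=a^*x_k-x_{k-1}$. Hence, for arbitrary phases,

$$
x_{k+1}-ax_k=s_k\,(a^*x_k-x_{k-1}),\qquad s_k=e^{i(\phi_{k+1}-\phi_k)}.\tag{S10}
$$

For real $a$, this is the recurrence of Ref. [12]. We solve it by a Fourier argument modeled on Chambers' relation for Harper's equation [16].

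Continue the phases (7) by $\phi_{k+n}=\phi_k+\pi$. With $\omega=e^{2\pi i/n}$, we then have for every $k$

$$
s_k=\frac{\beta\omega^k-1}{\omega^k-\beta}.\tag{S11}
$$

This includes the step $s_n=-1$ between the twins.

Choose $\psi_0$ to be an eigenvector of $\sigma_zU^{(n)}$ with eigenvalue $\Lambda$. This matrix has determinant $-1$, so

$$
\Lambda-\Lambda^{-1}=2i\operatorname{Im}U^{(n)}_{11}.\tag{S12}
$$

From $U_{k+n}=\sigma_zU_k\sigma_z$ we get $\psi_{k+n}=\Lambda\sigma_z\psi_k$, and thus $x_{k+n}=\Lambda x_k$. We can therefore expand

$$
x_k=\sum_{j=0}^{n-1}\hat x_j\,\mu_j^k,\qquad \mu_j=\mu\omega^j,\qquad\mu^n=\Lambda .
$$

If $b\ne0$, then $x_0$ and $x_1$ cannot both vanish, so the $\hat x_j$ are not all zero. Multiply Eq. (S10) by $\omega^k-\beta$ and compare Fourier components. With $\zeta=a+\beta a^*$ and $j$ taken modulo $n$,

$$
\hat x_{j-1}\Big(\zeta-\mu_{j-1}-\frac\beta{\mu_{j-1}}\Big)=\hat x_j\Big(\zeta^*-\frac1{\mu_j}-\beta\mu_j\Big).
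$$

This cyclic bidiagonal system has a nonzero solution, so the products over $j$ of the brackets on its two sides are equal. To evaluate them, we use

$$
\prod_j\Big(\zeta-\mu_j-\frac{\beta}{\mu_j}\Big)=D_n(\zeta)-\mu^n-\frac{\beta^n}{\mu^n}.
$$

Both sides are monic in $\zeta$ and have the same $n$ distinct roots for generic $\mu$, so the identity holds for all $\mu\neq0$. Applying it also with $\mu\to1/\mu$, we obtain

$$
D_n(\zeta)-D_n(\zeta^*)=(1-\beta^n)(\Lambda-\Lambda^{-1}).
$$

Together with Eq. (S12), this is Eq. (8). The case $b=0$ follows by continuity.

## V. Proof of minimax optimality

*Error of the sequence (7).* On the boundary of the ellipse, write $a=C_0\cos t+iY_0\sin t$. Then

$$
\zeta=r_+e^{it}+r_-e^{-it},\qquad r_\pm=\frac{C_0\pm\lambda Y_0}{1+\lambda}.
$$

The stated choice of $\lambda$ is equivalent to $r_+r_-=\beta$. Equation (8) therefore gives

$$
\operatorname{Im}U^{(n)}_{11}=\mathcal E\sin nt,\qquad \mathcal E=\frac{r_+^n-r_-^n}{1-\beta^n}>0.\tag{S13}
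$$

The function $\operatorname{Im}D_n(\zeta)$ is harmonic, and $a\mapsto\zeta$ is an invertible real-linear map. The largest error thus occurs on the boundary. It equals $2\sqrt2\,\mathcal E$, which is Eq. (9).

*Lower bound.* For any sequence of $2n$ identical cells, with total propagator $U$, let

$$
\mathcal G(C,Y)=\frac{\|U-I\|^2}{8}=\frac{1-\operatorname{Re}U_{11}}2 .
$$

Equation (S10) with $x_0=1$ and $x_1=a$ shows that $\mathcal G$ is a polynomial of degree at most $2n$, unchanged under $a\to-a$. We average it over $Y\to-Y$. This keeps it nonnegative on the ellipse, does not increase its maximum there, and makes it a polynomial of degree at most $n$ in $C^2$ and $Y^2$.

If $|a|=1$, then $b=0$ and $U_{11}=a^{2n}$ whatever the phases. In the $(C^2,Y^2)$ plane, the averaged polynomials of all sequences therefore agree on a segment of the line $C^2+Y^2=1$, and hence on the whole line.

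The boundary of the ellipse is the part $|X|\le1$ of the line

$$
C^2=\tfrac12C_0^2(1+X),\qquad Y^2=\tfrac12Y_0^2(1-X),
$$

where $X=\cos2t$. On this line, the averaged $\mathcal G$ is a real polynomial $Q(X)$ of degree at most $n$. For the sequence (7), Eq. (S13) gives $Q=\frac12\mathcal E^2[1-T_n(X)]$, where $T_n$ is the Chebyshev polynomial.

Suppose first that $C_0\ne Y_0$. The two lines then meet at a real point $X_*$, and $|X_*|>1$ because the ellipse lies inside the unit circle. Every sequence must therefore satisfy

$$
Q(X_*)=\tfrac12\mathcal E^2\,[1-T_n(X_*)].
$$

Assume that some sequence has $0\le Q\le M$ on $[-1,1]$, with $0<M<\mathcal E^2$. Then $|1-2Q/M|\le1$ on this interval. Chebyshev's inequality states that a real polynomial of degree at most $n$, bounded by 1 on $[-1,1]$, is bounded by $|T_n|$ at real points outside it. However,

$$
1-\frac{2Q(X_*)}M=T_n(X_*)+\Big(\frac{\mathcal E^2}{M}-1\Big)\big[T_n(X_*)-1\big].
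$$

Since $|T_n(X_*)|>1$, the two terms on the right are nonzero and have the same sign. The modulus of their sum exceeds $|T_n(X_*)|$, a contradiction.

Every sequence thus has a worst-case error of at least $2\sqrt2\,\mathcal E$. The case $C_0=Y_0$ follows by continuity in the semiaxes, which completes the proof.
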